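\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\LAS}{\textsc{Las}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\textbf{On the Worst-Case Rank of the $0/1$ Lasserre Hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lasserre/Sum-of-Squares hierarchy solves every $0/1$ program in $n$ variables at level $n$. Kurpisz, Lepp\"anen and Mastrolilli characterized the programs that have an integrality gap at level $n-1$.

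We extend their characterization to all levels and determine how hard a formulation can be in terms of its \emph{depth} $\delta$, the least $\ell_1$-distance from an infeasible vertex of the cube to the linear relaxation. For $\delta\le 1/2$, the largest Lasserre rank at depth $\delta$ equals the upper $\delta$-quantile of the binomial distribution, up to an additive $O(\sqrt n)$. In particular, a system with integer coefficients of absolute value at most $W$ has rank at most $n/2+\sqrt{(n/2)\ln W}+O(\sqrt n)$, whatever the number of constraints.
\end{abstract}

\section{Introduction}

The \emph{Sum of Squares} (SoS) proof system~\cite{GV01} and the semidefinite hierarchy of Lasserre~\cite{Las01} and Parrilo~\cite{Par00} give a general method for tightening the linear relaxation $K\subseteq[0,1]^n$ of a $0/1$ program. The first level at which the hierarchy describes the integer hull is the \emph{rank} of $K$. It never exceeds $n$; see Laurent~\cite{Lau03}.

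Several examples show that a linear number of levels can be necessary. Grigoriev~\cite{Gri01} proved that about $n/2$ levels are needed to refute a knapsack equation, and Cheung~\cite{Che07} found a knapsack inequality of rank $n$. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM15} then characterized the programs with a gap at level $n-1$. Every nonredundant constraint of such a program is \emph{Single Vertex Cutting} (SVC): it is violated at one vertex of the cube and holds strictly at all others. Their proof treats the moment matrix as a rank one perturbation of a diagonal matrix, a form that is particular to level $n-1$.

For unconstrained problems the lower levels are well understood. Fawzi, Saunderson and Parrilo~\cite{FSP16} showed that $\lceil n/2\rceil$ levels suffice for quadratic objectives. Sakaue, Takeda, Kim and Ito~\cite{STKI17} obtained $\lceil (n+d-1)/2\rceil$ for degree $d$, which is tight for even $d$ and odd $n$~\cite{KLM16}. These bounds extend to constraints that can be replaced by penalties of low degree, such as equations and short clauses. A covering inequality on $\Omega(n)$ variables has no such penalty.

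For inequalities, work since~\cite{KLM15} has concentrated on symmetric instances. One of them is the \emph{cropped cube}, obtained by cutting off every vertex to $\ell_1$-distance $\delta$. For $\delta=1/2$ its Sherali--Adams and Lov\'asz--Schrijver ranks are $n$~\cite{Lau03,GT01}. Its Lasserre rank is below $n-1$ for large $n$~\cite{KLM16}, and in fact lies between $n/2+\Omega(\sqrt n)$~\cite{KP23} and $\lceil n/2+\sqrt{n\log 2n}\,\rceil$~\cite{Kur19,KPW25}.\footnote{We also recall a preprint of Cornu\'ejols, Patil and Wei~\cite{CPW26} giving the rank of the cropped cube as $n/2+c_\delta\sqrt n+o(\sqrt n)$ for fixed $\delta$. We cite it from memory and do not use it.} Au and Tun\c{c}el~\cite{AT18} showed that the threshold for this polytope to have rank $n$ is $\delta=\Theta(n2^{-n})$. Another such instance is the unweighted \textsc{Min Knapsack} problem~\cite{KPW25}. Kurpisz, Slot and Zaytsev~\cite{KSZ26} recently showed that a right-hand side very close to an integer is a separate source of hardness for it.

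An upper bound for the cropped cube carries over to every polytope inside it, but none of these has an integer point. For polytopes with integer points we know of no comparable general result. For example, we are not aware of an earlier bound $(1-\Omega(1))n$ that covers all set covering polytopes.

\paragraph{Our results.}
We first characterize the problems with a gap at level $n-k$, for every $k$ (Theorem~\ref{th:char}). For each of them there is a nonzero polynomial of degree less than $k$ such that, outside its zero set, every constraint cuts off only $O(n^{k-1})$ vertices. The case $k=1$ is the theorem of~\cite{KLM15} on linear constraints.

Our main result (Theorem~\ref{th:main}) bounds the level at which a gap can occur. Suppose that every infeasible vertex is at $\ell_1$-distance at least $\delta\le1$ from $K$. Then no objective of degree $d$ has a gap at a level
\[
t\ \ge\ \frac{n+d}{2}+\frac12\sqrt{(2n+1)\ln(2/\delta)}+\sqrt{2n}.
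\]
The bound depends neither on the number of constraints nor on the coefficients of the objective. Thus every system with coefficients in $\{0,\pm1\}$ and integer right-hand sides has rank at most $n/2+O(\sqrt n)$. With integer coefficients of polynomial size, the rank is at most $n/2+O(\sqrt{n\log n})$.

A finer form of the bound determines the worst case. Let $R(n,\delta)$ be the largest rank under the above hypothesis, let $q(n,\delta)$ be the upper $\delta$-quantile of the distribution $\mathrm{Bin}(n,1/2)$, and put $\lambda=\ln(1/\delta)$. We show in Theorem~\ref{th:rank} that for $2^{-n}\le\delta\le1/2$,
\[
0\ \le\ R(n,\delta)-q(n,\delta)\ \le\ O\!\left(\sqrt{n/\lambda}\,\ln(2+\lambda)\right).
\]
The right-hand side is the true order of the difference when $144\le\lambda\le n/100$. The lower bounds come from the cropped cube, which is therefore the hardest formulation of its depth up to this error.

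Finally, we strengthen~\cite{KLM15} at level $n-1$ itself. An integer linear program with a gap at that level has depth less than $8(n+1)2^{-n}$ (Theorem~\ref{th:last}). This is optimal up to the constant.

The main proof tests a solution against squares of a polynomial kernel, as in~\cite{FF21,SL23}. A fixed kernel leaves an additive error, which cannot be absorbed at vertices where $f$ equals or nearly equals its optimum $f^*$. We instead build the kernel from the weight $1/|f-f^*|$, so that all errors are relative to $|f-f^*|$. Several ingredients have appeared elsewhere. The duality between degrees $t$ and $n-t-1$ was applied to sums of squares in~\cite{BGP16}. Diagonal dominance of the entrywise square of a projection appears in~\cite{SCPW12}. Low-degree approximations of the indicator of a vertex~\cite{BCWZ99} were brought to SoS rank bounds in~\cite{Kur19}. Our average of consecutive projections is a de la Vall\'ee Poussin mean.

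\section{The Lasserre Hierarchy}

Let $\C=\{0,1\}^n$ with $n\ge1$. We study problems of the form
\begin{equation}\label{eq:P}
\PP:\qquad f^*=\min\{f(x)\mid x\in\C,\ g_\ell(x)\ge0\text{ for }\ell\in[m]\},
\end{equation}
where $f$ is a multilinear polynomial and the $g_\ell$ are affine. If no vertex is feasible, $f^*=+\infty$. The linear relaxation is $K=\{x\in[0,1]^n\mid g_\ell(x)\ge0\text{ for }\ell\in[m]\}$.

\paragraph{Functions and moment matrices.}
Sums and expectations without a range are over $\C$, the latter with the uniform measure. Let $V_t$ be the space of functions on $\C$ of degree at most $t$, with $V_t=\{0\}$ for $t<0$. Write $|x|=\sum_ix_i$ and $\chi(x)=(-1)^{|x|}$. For $a\in\C$, the distance $D_a(x)=\|x-a\|_1$ is an affine function on $[0,1]^n$.

For $w:\C\to\R$, the moment matrix $M_t(w)$ is indexed by the subsets of $[n]$ of size at most $t$, and its $(I,J)$-entry is $\sum_xw(x)\prod_{i\in I\cup J}x_i$. Thus $M_t(w)\succeq0$ means that $\sum_xw(x)p(x)^2\ge0$ for all $p\in V_t$.

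\begin{definition}
The relaxation $\LAS_t(\PP)$ minimizes $\sum_xy(x)f(x)$ over all $y:\C\to\R$ such that
\[
\sum_xy(x)=1,\qquad M_{t+1}(y)\succeq0,\qquad M_t(g_\ell y)\succeq0\quad(\ell\in[m]).
\]
It has a \emph{gap} if some feasible $y$ has value less than $f^*$. The \emph{rank} of $K$ is the least $t$ at which no affine objective has a gap.
\end{definition}

By M\"obius inversion this is the usual hierarchy, with the levels numbered as for constrained problems in~\cite{Lau03,KLM15,KLM16}. Our values $y(x)$ are the variables $y_I^N$ of~\cite{KLM15}. We need two standard facts.

\begin{lemma}\label{lem:parity}
A function $p$ lies in $V_t$ if and only if $\sum_x\chi(x)p(x)u(x)=0$ for all $u\in V_{n-t-1}$.
\end{lemma}
\begin{proof}
The characters $(-1)^{\sum_{i\in S}x_i}$ are orthogonal, and those with $|S|\le t$ span $V_t$. Multiplication by $\chi$ replaces $S$ by its complement.
\end{proof}

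\begin{lemma}\label{lem:farkas}
If $y$ is feasible for $\LAS_t(\PP)$ and an affine function $g$ is nonnegative on $K$, then $M_t(gy)\succeq0$.
\end{lemma}
\begin{proof}
By Farkas' lemma, $g$ is a nonnegative combination of the functions $g_\ell$, $x_i$ and $1-x_i$. This also holds if $K$ is empty. For $p\in V_t$, both $x_ip^2=(x_ip)^2$ and $(1-x_i)p^2=((1-x_i)p)^2$ are squares of elements of $V_{t+1}$.
\end{proof}

\begin{definition}
The \emph{depth} of $\PP$, or of $K$, is the largest $\delta\in(0,1]$ such that $D_a\ge\delta$ on $K$ for every infeasible vertex $a$.
\end{definition}

Suppose that all $g_\ell$ have integer coefficients, and that those of the variables are at most $W$ in absolute value. If $g_\ell(a)<0$ and $x\in K$, then $1\le g_\ell(x)-g_\ell(a)\le WD_a(x)$. So the depth is at least $1/W$.

\section{The $(n-k)$-Moment Matrix}

This section gives an exact criterion for positive semidefiniteness at every level. It then constructs the polynomials on which we test the moment matrices.

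\subsection{Positive semidefiniteness of $M_{n-k}(w)$}

Call a subspace $T\subseteq V_{k-1}$ a \emph{$k$-witness} for $w:\C\to\R$ if its dimension is the number of vertices with $w(x)<0$, and every $u\in T$ vanishes wherever $w$ does and satisfies
\begin{equation}\label{eq:witness}
\sum_{x:\,w(x)\ne0}\frac{u(x)^2}{w(x)}\le0.
\end{equation}
The next lemma is a form of the classical relation between the inertia of a quadratic form on a subspace and that of its inverse on the orthogonal complement.

\begin{lemma}\label{lem:psd}
For $0\le k\le n$, we have $M_{n-k}(w)\succeq0$ if and only if $w$ has a $k$-witness.
\end{lemma}
\begin{proof}
Let $S_+$ and $S_-$ be the sets on which $w$ is positive and negative.

Suppose that $T$ is a witness. By~\eqref{eq:witness}, restriction from $T$ to $\R^{S_-}$ is injective, and hence bijective. Given $p\in V_{n-k}$, choose $u\in T$ with $u=\chi|w|p$ on $S_-$. Put $\alpha=\sum_{S_-}|w|p^2=\sum_{S_-}u^2/|w|$. Lemma~\ref{lem:parity} gives $\alpha=-\sum_{S_+}\chi pu$. By Cauchy--Schwarz and~\eqref{eq:witness},
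\[
\alpha^2\le\Big(\sum_{S_+}wp^2\Big)\Big(\sum_{S_+}u^2/w\Big)\le\alpha\sum_{S_+}wp^2.
\]
Hence $\sum wp^2\ge0$.

Conversely, suppose that $M_{n-k}(w)\succeq0$. Then $(\sqrt w\,p)|_{S_+}\mapsto(\sqrt{|w|}\,p)|_{S_-}$, for $p\in V_{n-k}$, is a well-defined linear contraction. Extend it by zero on the orthogonal complement of its domain to a contraction $A:\R^{S_+}\to\R^{S_-}$. For $c\in\R^{S_-}$, let $u_c$ equal $\chi\sqrt{|w|}\,c$ on $S_-$, equal $-\chi\sqrt w\,A^\top c$ on $S_+$, and vanish elsewhere. Then $\sum\chi u_cp=0$ for all $p\in V_{n-k}$, so $u_c\in V_{k-1}$. The sum in~\eqref{eq:witness} is $\|A^\top c\|^2-\|c\|^2\le0$. The functions $u_c$ therefore form a witness.
\end{proof}

For $k=1$, a nonzero witness consists of the constants. So if $w$ has a negative value, $M_{n-1}(w)\succeq0$ holds exactly when $w$ has one negative value, no zeros, and $\sum1/w\le0$. This is the criterion of~\cite{KLM15}.

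\subsection{Test polynomials}

For integers $\sigma\ge0$ define
\[
\eps_\sigma=\left(\binom{2n}{n+\sigma}\Big/\binom{2n}{n}\right)^{1/2}.
\]
This sequence is nonincreasing, with $\eps_0=1>\eps_1$ and $\eps_\sigma=0$ for $\sigma>n$.

\begin{lemma}\label{lem:peak}
If $\sigma\ge1$ and $v\in V_{n-\sigma}$, then $|v(a)|\le\eps_\sigma\sum_x|v(x)|$ for every $a\in\C$.
\end{lemma}
\begin{proof}
We may assume $\sigma\le n$. The discrete Chebyshev polynomials $Q_0,\dots,Q_n$ are the Hahn polynomials with both parameters zero. By~\cite[Section 9.5]{KLS10}, they satisfy $\deg Q_i=i$ and $Q_i(0)=1$, they are orthogonal for the counting measure on $\{0,\dots,n\}$, and
\[
\nu_i:=\sum_{j=0}^nQ_i(j)^2=\frac{(n+i+1)!\,(n-i)!}{(2i+1)\,(n!)^2}.
\]
Since $\eps_i^2=(n!)^2/((n+i)!\,(n-i)!)$, we have $1/\nu_i=\eps_i^2-\eps_{i+1}^2$. Put $\rho=\sum_{i<\sigma}Q_i/\nu_i$ and $\eps=\eps_\sigma$. Then
\[
\sum_{j=0}^n\rho(j)^2=\sum_{i<\sigma}\frac1{\nu_i}=\rho(0)=1-\eps^2.
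\]
Subtracting $\rho(0)^2$ shows that $|\rho(j)|\le\eps\sqrt{1-\eps^2}$ for $1\le j\le n$.

The function $\rho(D_a)$ lies in $V_{\sigma-1}$, so $\sum\chi v\,\rho(D_a)=0$ by Lemma~\ref{lem:parity}. Isolating the term at $a$ gives $\sqrt{1-\eps^2}\,|v(a)|\le\eps\sum_{x\ne a}|v(x)|$. Add $\eps|v(a)|$ to both sides and use $\sqrt{1-\eps^2}+\eps\ge1$.
\end{proof}

The following lemma is the main tool. Its bounds depend on $h$ only through the degree.

\begin{lemma}\label{lem:kernel}
Let $0\ne h\in V_d$ and $\Omega=\{x\in\C\mid h(x)\ne0\}$. Let $t$ and $r\ge1$ be integers with $\sigma:=2(t-r+1)-n-d\ge1$. There is a symmetric matrix $P\in\R^{\Omega\times\Omega}$ such that for every $a\in\Omega$:
\begin{enumerate}
\item[(i)] the function $p_a(x)=\sqrt{|h(x)|}\,P(x,a)$, extended by zero outside $\Omega$, lies in $V_t$;
\item[(ii)] $P(a,a)\ge1-\eps_\sigma$;
\item[(iii)] $\sum_{x\in\Omega}D_a(x)P(x,a)^2\le n\eps_\sigma/(2r^2)$.
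\end{enumerate}
\end{lemma}
\begin{proof}
Give $\R^\Omega$ the standard inner product. Let $U_j$ be the space of $\psi\in\R^\Omega$ for which $\sqrt{|h|}\,\psi$, extended by zero, lies in $V_j$. These spaces increase with $j$. Let $\Pi_j$ be the orthogonal projection onto $U_j$, and put
\[
s=t-r,\qquad P=\frac1r\sum_{j=s+1}^{t}\Pi_j.
\]
The matrix $P$ is symmetric and its columns lie in $U_t$, which proves (i).

Fix $a\in\Omega$ and let $e$ be the unit vector at $a$. By Lemma~\ref{lem:parity}, $U_s^\perp$ consists of the restrictions to $\Omega$ of the functions $\chi\sqrt{|h|}\,u$ with $u\in V_{n-s-1}$. Let $\psi$ be a unit vector of this form. Then $\psi^2=|hu^2|$ on $\Omega$. The function $hu^2$ vanishes outside $\Omega$ and has degree at most $d+2(n-s-1)=n-\sigma$. Lemma~\ref{lem:peak} therefore gives $\langle\psi,e\rangle^2\le\eps_\sigma$. As this holds for every unit vector in $U_s^\perp$,
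\begin{equation}\label{eq:tail}
\|e-\Pi_se\|^2\le\eps_\sigma.
\end{equation}
Since $P(a,a)\ge\|\Pi_se\|^2$, this proves (ii).

For (iii), let $D$ be the diagonal matrix with entries $D_a(x)$, $x\in\Omega$. It satisfies
\[
De=0,\qquad DU_j\subseteq U_{j+1},\qquad \|D-\tfrac n2I\|\le\tfrac n2.
\]
For $i<j$ we have $D\Pi_ie\in U_j$, and so
\[
\langle D\Pi_ie,\Pi_je\rangle=\langle D\Pi_ie,e\rangle=\langle\Pi_ie,De\rangle=0.
\]
Thus all cross terms in $\langle DPe,Pe\rangle$ vanish. To bound the remaining terms, write $e_j=(\Pi_j-\Pi_{j-1})e$. Using in turn $\langle D\Pi_je,\Pi_{j+1}e\rangle=0$, then $D\Pi_{j-1}e\perp e_{j+1}$, and then $e_j\perp e_{j+1}$, we obtain
\begin{align*}
\langle D\Pi_je,\Pi_je\rangle&=-\langle D\Pi_je,e_{j+1}\rangle=-\langle De_j,e_{j+1}\rangle\\
&=-\langle(D-\tfrac n2I)e_j,e_{j+1}\rangle\le\frac n4\left(\|e_j\|^2+\|e_{j+1}\|^2\right).
\end{align*}
Summing over $s<j\le t$ and applying~\eqref{eq:tail} gives
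\[
\langle DPe,Pe\rangle\le\frac n{2r^2}\sum_{j>s}\|e_j\|^2=\frac n{2r^2}\|e-\Pi_se\|^2\le\frac{n\eps_\sigma}{2r^2}.\qedhere
\]
\end{proof}

\section{Integrality gaps at level $n-k$}

We now describe the problems that have a gap at a given level and bound that level in terms of the depth. We then give matching examples and return to level $n-1$. Throughout, $X$ has the distribution $\mathrm{Bin}(n,1/2)$ and
\[
\beta_n(t)=\Pr[X>t],\qquad q(n,\delta)=\min\{t\in\mathbb Z\mid\beta_n(t)\le\delta\}.
\]
For $\delta\le1/2$ we have $q(n,\delta)\ge(n-1)/2$.

\subsection{Problems with linear constraints}

\begin{theorem}\label{th:char}
Let $1\le k\le n$. The relaxation $\LAS_{n-k}(\PP)$ has a gap if and only if there is $y:\C\to\R$ with $\sum y=1$ and $\sum yf<f^*$ such that $y$ has a $(k-1)$-witness and each $g_\ell y$ has a $k$-witness.

In that case there is a nonzero $u\in V_{k-1}$ such that each constraint is violated by at most $\dim V_{k-1}+\dim V_{k-2}$ of the vertices with $u(x)\ne0$.
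\end{theorem}
\begin{proof}
The equivalence is Lemma~\ref{lem:psd}. Since $\sum yf<f^*$, the function $y$ is not a probability distribution on the feasible vertices. Hence $y$ or some $g_\ell y$ has a negative value, and its witness contains some $u\ne0$. At a vertex with $u(x)\ne0$ we have $y(x)\ne0$. If this vertex violates a constraint $g$, then either $y(x)<0$ or $g(x)y(x)<0$. The dimensions of the witnesses bound the numbers of such vertices by $\dim V_{k-2}$ and $\dim V_{k-1}$.
\end{proof}

For $k=1$ the polynomial $u$ is constant and $y>0$. By the observation after Lemma~\ref{lem:psd}, every constraint that cuts off a vertex is then SVC and satisfies $\sum1/(g_\ell y)\le0$, as in~\cite{KLM15}.

Theorem~\ref{th:char} does not say for which $k$ its conditions can be met. Our main theorem addresses this question.

\begin{theorem}\label{th:main}
Let $\PP$ have depth at least $\delta\in(0,1]$ and an objective of degree at most $d$. Then $\LAS_t(\PP)$ has no gap if any one of the following holds.
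\begin{enumerate}
\item[(a)] For some integer $r\ge1$, the number $\sigma=2(t-r+1)-n-d$ is positive and
\[
n\eps_\sigma\le r^2\delta(1-\eps_\sigma)^2.
\]
\item[(b)] $t\ge\frac{n+d}2+\frac12\sqrt{(2n+1)\ln(2/\delta)}+\sqrt{2n}$.
\item[(c)] $\delta\le1/2$ and $t\ge q(n,\delta)+\frac d2+\big\lceil2\sqrt{n/\lambda}\,\big\rceil\big(2+\ln(1+\lambda)\big)$, where $\lambda=\ln(1/\delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and suppose that $y$ is a feasible solution of value less than $f^*$. Put $h=f-f^*$ if $f^*$ is finite, and $h=-1$ otherwise. In both cases $h\in V_d$, $h\ge0$ at the feasible vertices, and $\sum yh<0$. Take $\Omega$, $P$ and $p_a$ from Lemma~\ref{lem:kernel}, and define
\[
\mu(x)=|y(x)h(x)|,\qquad B=\{a\in\Omega\mid y(a)h(a)<0\}.
\]
We claim that every $a\in B$ satisfies
\begin{equation}\label{eq:bad}
\delta\,\mu(a)P(a,a)^2\le\sum_{x\in\Omega}\mu(x)D_a(x)P(x,a)^2.
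\end{equation}
There are two cases.
\begin{enumerate}
\item If $y(a)<0$, the inequality $\sum yp_a^2\ge0$ gives $\mu(a)P(a,a)^2\le\sum_{x\in\Omega\setminus\{a\}}\mu(x)P(x,a)^2$. This implies~\eqref{eq:bad}, because $\delta\le1\le D_a(x)$ for $x\ne a$.
\item If $y(a)>0$, then $h(a)<0$, so $a$ is infeasible. Lemma~\ref{lem:farkas} gives $\sum y(D_a-\delta)p_a^2\ge0$. The term at $a$ is $-\delta\mu(a)P(a,a)^2$. For $x\ne a$ we have $0\le D_a(x)-\delta\le D_a(x)$, and~\eqref{eq:bad} follows.
\end{enumerate}
Now sum~\eqref{eq:bad} over $a\in B$. The expression $D_a(x)P(x,a)^2$ is symmetric in $a$ and $x$, so parts (ii) and (iii) of Lemma~\ref{lem:kernel} yield
\[
\delta(1-\eps_\sigma)^2\sum_{a\in B}\mu(a)\le\frac{n\eps_\sigma}{2r^2}\sum_{x\in\Omega}\mu(x)\le\frac{\delta(1-\eps_\sigma)^2}{2}\sum_{x\in\Omega}\mu(x).
\]
Therefore $\sum yh=\sum_\Omega\mu-2\sum_B\mu\ge0$, a contradiction.

It remains to derive (a) from each of (b) and (c). We use the estimates in Lemma~\ref{lem:est} below.

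Under (b), take $r=\lceil\sqrt{2n}\,\rceil$. Then $\sigma\ge\sqrt{(2n+1)\ln(2/\delta)}$, and Lemma~\ref{lem:est}(i) gives $\eps_\sigma\le\delta/2\le1/2$. Hence $n\eps_\sigma\le r^2\delta/4\le r^2\delta(1-\eps_\sigma)^2$.

Under (c), take $r=\lceil2\sqrt{n/\lambda}\,\rceil$, and put $q=q(n,\delta)$ and $\sigma_1=2(q+r)-n\ge1$. The probabilities of $X=q+1,\dots,X=q+r$ are nonincreasing and have sum at most $\delta$. So $\Pr[X=q+r]\le\delta/r$, and Lemma~\ref{lem:est}(iii) gives
\[
\eps_{\sigma_1}\le\sqrt{6n}\,\delta/r\le\sqrt{3\lambda/2}\;\delta\le\min\{e^{-\lambda/2},\,(1+\lambda)\delta\}.
\]
By hypothesis $\sigma-\sigma_1\ge2r\ln(1+\lambda)$. Since $\sqrt{\lambda/(2n+1)}\ge1/r$, Lemma~\ref{lem:est}(ii) shows that
\[
\eps_\sigma\le(1+\lambda)^{-2}\eps_{\sigma_1}\le\delta/(1+\lambda)\le1/2.
\]
As $n\le r^2\lambda/4$, we again have $n\eps_\sigma\le r^2\delta/4\le r^2\delta(1-\eps_\sigma)^2$.
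\end{proof}

\begin{lemma}\label{lem:est}
The following hold for integers $\sigma,j\ge0$ and $i\ge n/2$.
\begin{enumerate}
\item[(i)] $\eps_\sigma\le\exp(-\sigma^2/(2n+1))$.
\item[(ii)] If $\lambda>0$ and $\eps_\sigma\le e^{-\lambda/2}$, then $\eps_{\sigma+j}\le\eps_\sigma\exp\big(-j\sqrt{\lambda/(2n+1)}\big)$.
\item[(iii)] $\eps_{2i-n}\le\sqrt{6n}\,\Pr[X=i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le l<n$ put
\[
\kappa_l=\ln\frac{\eps_l}{\eps_{l+1}}=\artanh\frac{2l+1}{2n+1}\ge\frac{2l+1}{2n+1}.
\]
Summing over $l<\sigma$ proves (i), which is trivial for $\sigma>n$.

In (ii) we may assume $j\ge1$ and $\sigma+j\le n$. The sequence $\kappa_l$ is increasing, so $\sigma\kappa_\sigma\ge\sum_{l<\sigma}\kappa_l\ge\lambda/2$. Multiplying by $\kappa_\sigma\ge2\sigma/(2n+1)$ gives $\kappa_\sigma^2\ge\lambda/(2n+1)$, and (ii) follows.

In (iii) we may assume $i\le n$. For $0\le j\le n-i$,
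\[
\frac{\binom n{i+j}\binom n{i-j}}{\binom ni^2}=\prod_{l=1}^j\frac{(n-i-l+1)(i-l+1)}{(n-i+l)(i+l)}\le\prod_{l=1}^j\Big(1-\frac{2l-1}{i+l}\Big)\le e^{-j^2/n}.
\]
Vandermonde's identity then gives $\binom{2n}{2i}\le(1+\sqrt{\pi n})\binom ni^2$. Divide by $\binom{2n}n\ge4^n/(2\sqrt n)$ and use $2\sqrt n(1+\sqrt{\pi n})\le6n$.
\end{proof}

Part (b) with $d=1$ and $\delta=1/W$, together with the trivial bound $n$, gives the following.

\begin{corollary}\label{cor:W}
Suppose that the constraints have integer coefficients, and that those of the variables are at most $W\ge1$ in absolute value. Then $K$ has rank at most $n/2+\sqrt{(n/2)\ln W}+O(\sqrt n)$, with an absolute implied constant.
\end{corollary}

\subsection{Example problems and the worst-case rank}

For $0\le d<n$ and $0<\delta\le1/2$, let $F=\{a\in\C\mid a_1=\dots=a_d=1\}$ and consider
\[
\PP_{d,\delta}:\qquad\min\{-x_1\cdots x_d\mid x\in\C,\ D_a(x)\ge\delta\text{ for all }a\in F\}.
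\]
The infeasible vertices are those of $F$, and the depth is at least $\delta$. For $d=0$ this is the cropped cube, which has no feasible vertex. For $d\ge1$ the optimum is $0$.

As in earlier work on the cropped cube~\cite{KLM15,KLM16,Kur19}, we use a solution that is uniform on $F$. Its feasibility rests on the following inequalities.

\begin{lemma}\label{lem:lower}
Let $0\le t<n$, $\beta=\beta_n(t)$ and $p\in V_t$. Then $\mathcal E:=\sum_x|x|\,p(x)^2$ satisfies
\[
\mathcal E\ge\beta\sum_xp(x)^2\qquad\text{and}\qquad\mathcal E\ge\tfrac13\,\beta\ln(1/\beta)\,p(0)^2.
\]
\end{lemma}
\begin{proof}
The function $\Phi(z)=\sum_xp(x)(-1)^{x\cdot z}$ vanishes on $Z=\{z\in\C\mid|z|>t\}$, a set of measure $\beta$. We have $\E\Phi=p(0)$ and $\E\Phi^2=\sum p^2$. Cauchy--Schwarz gives $p(0)^2\le(1-\beta)\sum p^2$, and so $\mathcal E\ge\sum_{x\ne0}p(x)^2\ge\beta\sum p^2$.

For the second bound put $G=\Phi-p(0)$. Then $\E G^2\le\mathcal E$, and $G=-p(0)$ on $Z$. The logarithmic Sobolev inequality~\cite{Gro75} states that $\Ent(G^2)\le2\sum_x|x|\,\widehat G(x)^2$, where $\Ent(H)=\E[H\ln H]-\E H\ln\E H$. Here its right-hand side is $2\mathcal E$. By Jensen's inequality, every function $\phi$ satisfies $\E[G^2\phi]\le\Ent(G^2)+\E[G^2]\ln\E e^\phi$. For $\phi=\ln(1/\beta)\mathbf 1_Z$ we have $\E e^\phi\le2$, and hence $\beta\ln(1/\beta)p(0)^2\le(2+\ln2)\mathcal E$.
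\end{proof}

\begin{lemma}\label{lem:example}
The problem $\PP_{d,\delta}$ has a gap at every level $t<d+q(n-d,\delta)$.
\end{lemma}
\begin{proof}
Let $y$ equal $1$ on $F$ and $\Lambda>0$ elsewhere. Fix $a\in F$ and consider on $V_t$ the quadratic forms
\[
A_1(p)=\sum_{x\in F}(D_a(x)-\delta)p(x)^2,\qquad A_2(p)=\sum_{x\notin F}(D_a(x)-\delta)p(x)^2.
\]
The form $A_2$ is positive semidefinite. Its kernel consists of the functions $x_1\cdots x_d\,p'$, where $p'$ has degree at most $t-d$ in the other variables. Since $\beta_{n-d}(t-d)>\delta$, the first bound of Lemma~\ref{lem:lower}, applied to the cube $F$ with origin $a$, shows that $A_1$ is positive on the nonzero elements of this kernel.

By compactness of the unit sphere, $A_1+\Lambda A_2$ is positive definite for all large $\Lambda$. One $\Lambda$ works for all $a\in F$. After normalization, $y$ is feasible and has negative value.
\end{proof}

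In particular $\PP_{d,\delta}$ has a gap at every level below $(n+d-1)/2$. So the term $(n+d)/2$ in Theorem~\ref{th:main}(b) is correct for every degree.

Let $R(n,\delta)$ denote the largest rank of a polytope $K\subseteq[0,1]^n$ of depth at least $\delta$.

\begin{theorem}\label{th:rank}
Let $2^{-n}\le\delta\le1/2$, $\lambda=\ln(1/\delta)$ and $q=q(n,\delta)$. Then
\[
q\le R(n,\delta)\le q+O\!\left(\sqrt{n/\lambda}\,\ln(2+\lambda)\right),
\]
with an absolute implied constant. If $144\le\lambda\le n/100$, then also
\[
R(n,\delta)\ge q+\left\lfloor\tfrac1{20}\sqrt{n/\lambda}\,\ln\lambda\right\rfloor.
\]
Both lower bounds hold for the cropped cube.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{th:main}(c) with $d=1$, since $\lambda<n$. The first lower bound is Lemma~\ref{lem:example} with $d=0$.

For the second, put $j=\lfloor\frac1{20}\sqrt{n/\lambda}\ln\lambda\rfloor$, so that $2\le j\le\sqrt{n\lambda}$. Let $t=q+j-1$ and $\beta=\beta_n(t)\le\delta$. We have $\Pr[X\ge q]>\delta$, while Hoeffding's inequality gives $\Pr[X>n/2+\sqrt{n\lambda}]\le\delta^2\le\delta/2$. Hence
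\[
\Pr\big[q\le X\le n/2+\sqrt{n\lambda}\,\big]\ge\delta/2.
\]
Put $\theta=4\sqrt{\lambda/n}\le2/5$. Whenever $0\le i\le n/2+2\sqrt{n\lambda}-1$,
\[
\frac{\Pr[X=i+1]}{\Pr[X=i]}=\frac{n-i}{i+1}\ge\frac{1-\theta}{1+\theta}\ge e^{-5\theta/2}.
\]
Shifting the above range of values by $j$ therefore gives $\beta\ge\frac\delta2e^{-5\theta j/2}\ge\delta/(2\sqrt\lambda)$. In particular $t<n$.

For $p\in V_t$, the second bound of Lemma~\ref{lem:lower} now yields $\mathcal E\ge\frac16\sqrt\lambda\,\delta p(0)^2\ge2\delta p(0)^2$. Thus
\[
\sum_x(|x|-\delta)p(x)^2\ge(1-\delta)\mathcal E-\delta p(0)^2\ge0.
\]
By symmetry, the uniform distribution is feasible at level $t$ for the cropped cube, whose rank is therefore at least $q+j$.
\end{proof}

Standard estimates for binomial tails make the theorem explicit. If $\lambda\to\infty$ and $\lambda=o(n)$, then
\[
R(n,\delta)=n/2+(1+o(1))\sqrt{n\lambda/2}.
\]
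If $\delta=2^{-cn}$ with fixed $0<c<1$, then $R(n,\delta)=\alpha n+O(\log n)$, where $\alpha>1/2$ has binary entropy $1-c$. For an integer $W\ge2$, the cropped cube with $\delta=1/W$ is described by the integral inequalities $WD_a(x)\ge1$. The same estimates therefore give the worst case among the systems in Corollary~\ref{cor:W}.

\begin{remark}
For constant depth we determine the worst-case rank only to within $O(\sqrt n)$. We do not know whether $n/2+O(1)$ levels suffice for all polytopes of depth one.
\end{remark}

\subsection{Integer linear programs at the last levels}

We can also fix the level and ask how shallow the cuts must be for a gap to exist. The next corollary locates the threshold to within a polynomial factor.

\begin{corollary}
Let $1\le k\le n/2-1$. An integer linear program with a gap at level $n-k$ has depth less than $10n^{3/2}\binom n{k+1}2^{-n}$. For every $0<\delta<2^{-n}\sum_{i<k}\binom ni$, some integer linear program of depth at least $\delta$ has a gap at that level.
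\end{corollary}
\begin{proof}
Take $r=d=1$ and $t=n-k$ in Theorem~\ref{th:main}(a), so that $\sigma=n-2k-1\ge1$. A depth of at least $4n\eps_\sigma$ satisfies the condition. By Lemma~\ref{lem:est}(iii), $\eps_\sigma\le\eps_{\sigma-1}\le\sqrt{6n}\binom n{k+1}2^{-n}$. This proves the first claim. The second is Lemma~\ref{lem:example} with $d=0$.
\end{proof}

At level $n-1$ the polynomial factor can be replaced by a constant.

\begin{theorem}\label{th:last}
If $f$ is affine and $\LAS_{n-1}(\PP)$ has a gap, then the depth $\delta$ of $\PP$ is less than $8(n+1)2^{-n}$.
\end{theorem}
\begin{proof}
Choose $y$ and $h$ as in the proof of Theorem~\ref{th:main}, and let $A=\{a\in\C\mid h(a)<0\}$. Since $M_n(y)\succeq0$, we have $y\ge0$, and so $y(a)>0$ for some $a\in A$. Lemmas~\ref{lem:farkas} and~\ref{lem:psd} show that $(D_a-\delta)y$ has no zeros. Hence $y>0$ everywhere, and the same lemmas give, for every $a\in A$,
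\[
\frac1n\sum_{x\ne a}\frac1{y(x)}\le\sum_{x\ne a}\frac1{(D_a(x)-\delta)y(x)}\le\frac1{\delta y(a)}.
\]
With $H=\sum_x1/y(x)$ and $Y=(n+1)/\delta$, this implies $Hy(a)\le Y$ for all $a\in A$. We must show that $Y>2^n/8$.

Suppose first that $\E h<0$. As $h$ is affine, $A$ contains a vertex from each antipodal pair. Also $H\ge\sum_{a\in A}1/y(a)\ge|A|H/Y$. Therefore $Y\ge|A|\ge2^{n-1}$.

Suppose now that $\E h\ge0$, and write $h=h_+-h_-$ for the decomposition into positive and negative parts. Then $\E h_+\ge\E h_->0$. Cauchy--Schwarz and $\sum yh<0$ give
\begin{equation}\label{eq:last}
\Big(\sum\sqrt{h_+}\Big)^2\le H\sum yh_+<H\sum yh_-\le Y\sum h_-.
\end{equation}
Khintchine's inequality with the best constant~\cite{Sza76} states that $\E h^2\le2(\E|h|)^2$ for a linear form in independent random signs. It extends to affine $h$ by attaching a further sign to the constant term. Hence $\E h_+^2\le8(\E h_+)^2$, and H\"older's inequality gives
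\[
\big(\E\sqrt{h_+}\big)^2\ge\frac{(\E h_+)^3}{\E h_+^2}\ge\frac{\E h_+}8\ge\frac{\E h_-}8.
\]
Substituting in~\eqref{eq:last} yields $Y>2^n/8$.
\end{proof}

The cropped cube has rank $n$ for $\delta<(n+1)/(2^{n+2}-n-3)$~\cite{AT18}. Theorem~\ref{th:last} is therefore within a factor of $32$ of the best possible.

{\small
\begin{thebibliography}{99}

\bibitem{AT18}
Y.~H. Au and L.~Tun\c{c}el.
Elementary polytopes with high lift-and-project ranks for strong positive semidefinite operators.
{\em Discrete Optimization}, 27, 2018. arXiv:1608.07647.

\bibitem{BGP16}
G.~Blekherman, J.~Gouveia, and J.~Pfeiffer.
Sums of squares on the hypercube.
{\em Mathematische Zeitschrift}, 284, 2016.

\bibitem{BCWZ99}
H.~Buhrman, R.~Cleve, R.~de~Wolf, and C.~Zalka.
Bounds for small-error and zero-error quantum algorithms.
In {\em FOCS}, 1999.

\bibitem{Che07}
K.~K.~H. Cheung.
Computation of the Lasserre ranks of some polytopes.
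{\em Mathematics of Operations Research}, 32(1):88--94, 2007.

\bibitem{CPW26}
G.~Cornu\'ejols, V.~Patil, and J.~Wei.
The Lasserre rank of the cropped hypercube.
Preprint (bibliographic details not verified).

\bibitem{FF21}
K.~Fang and H.~Fawzi.
The sum-of-squares hierarchy on the sphere and applications in quantum information theory.
{\em Mathematical Programming}, 190, 2021.

\bibitem{FSP16}
H.~Fawzi, J.~Saunderson, and P.~A. Parrilo.
Sparse sum-of-squares certificates on finite abelian groups.
arXiv:1503.01207, 2015.

\bibitem{GT01}
M.~X. Goemans and L.~Tun\c{c}el.
When does the positive semidefiniteness constraint help in lifting procedures?
{\em Mathematics of Operations Research}, 26, 2001.

\bibitem{Gri01}
D.~Grigoriev.
Complexity of Positivstellensatz proofs for the knapsack.
{\em Computational Complexity}, 10(2):139--154, 2001.

\bibitem{GV01}
D.~Grigoriev and N.~Vorobjov.
Complexity of Null- and Positivstellensatz proofs.
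{\em Annals of Pure and Applied Logic}, 113:153--160, 2001.

\bibitem{Gro75}
L.~Gross.
Logarithmic Sobolev inequalities.
{\em American Journal of Mathematics}, 97:1061--1083, 1975.

\bibitem{KLS10}
R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw.
{\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}.
Springer, 2010.

\bibitem{Kur19}
A.~Kurpisz.
Sum-of-squares bounds via Boolean function analysis.
In {\em ICALP}, pages 79:1--79:15, 2019.

\bibitem{KLM15}
A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
On the hardest problem formulations for the $0/1$ Lasserre hierarchy.
In {\em ICALP}, 2015. Full version: arXiv:1510.01891.

\bibitem{KLM16}
A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
Tight sum-of-squares lower bounds for binary polynomial optimization problems.
In {\em ICALP}, 2016. arXiv:1605.03019.

\bibitem{KP23}
A.~Kurpisz and A.~Potechin.
Sum of squares bounds for the empty integral hull problem.
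In {\em ISSAC}, 2023.

\bibitem{KPW25}
A.~Kurpisz, A.~Potechin, and E.~Wirth.
SoS certification for symmetric quadratic functions and its connection to constrained Boolean hypercube optimization.
{\em Mathematics of Operations Research}, 2025. doi:10.1287/moor.2024.0422.

\bibitem{KSZ26}
A.~Kurpisz, L.~Slot, and M.~Zaytsev.
On the distribution of unweighted minimum knapsack instances with large SOS rank.
arXiv:2605.00594, 2026.

\bibitem{Las01}
J.~B. Lasserre.
Global optimization with polynomials and the problem of moments.
{\em SIAM Journal on Optimization}, 11(3):796--817, 2001.

\bibitem{Lau03}
M.~Laurent.
A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0-1 programming.
{\em Mathematics of Operations Research}, 28(3):470--496, 2003.

\bibitem{Par00}
P.~A. Parrilo.
{\em Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}.
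PhD thesis, California Institute of Technology, 2000.

\bibitem{STKI17}
S.~Sakaue, A.~Takeda, S.~Kim, and N.~Ito.
Exact semidefinite programming relaxations with truncated moment matrix for binary polynomial optimization problems.
{\em SIAM Journal on Optimization}, 27(1), 2017.

\bibitem{SCPW12}
J.~Saunderson, V.~Chandrasekaran, P.~A. Parrilo, and A.~S. Willsky.
Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting.
{\em SIAM Journal on Matrix Analysis and Applications}, 33(4), 2012.

\bibitem{SL23}
L.~Slot and M.~Laurent.
Sum-of-squares hierarchies for binary polynomial optimization.
{\em Mathematical Programming}, 197:621--660, 2023.

\bibitem{Sza76}
S.~J. Szarek.
On the best constants in the Khinchin inequality.
{\em Studia Mathematica}, 58:197--208, 1976.

\end{thebibliography}
}

\end{document}
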